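\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rmi}{{\rm (i)$\>\>$}}
\newcommand{\rmii}{{\rm (ii)$\>\>$}}
\newcommand{\rmiii}{{\rm (iii)$\>\>$}}
\newcommand{\rmiv}{{\rm (iv)$\>\>$}}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Bc{\mathcal{B}}
\def\Dc{\mathcal{D}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Om{\Omega}
\def\om{\omega}
\def\Omb{\overline{\Omega}}
\def\Omh{\widehat{\Omega}}
\def\omb{\bar{\omega}}
\def\1{\mathbf{1}}
\def\x{\times}
\def\Fcb{\overline{\mathcal{F}}}
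\def\Fbb{\overline{\mathbb{F}}}
\def\Pcb{\overline{\mathcal{P}}}
\def\Pb{\overline{\mathbb{P}}}
\def\Gab{\overline{\Gamma}}
\def\SG{\mathrm{SG}}

\title{A short proof of the monotonicity principle\\ for the optimal Skorokhod embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the monotonicity principle of Beiglb\"ock, Cox \& Huesmann, in the form stated by Guo, Tan \& Touzi: the reward is Borel, the optimal embedding may be randomized, and there is no duality gap. The supporting set is read off directly from a dual minimizing sequence. Doob's maximal inequality takes the place of the capacity and cross-section arguments of the earlier proofs.
\end{abstract}

\section{Introduction}

Given a law $\mu$ on $\R$, the Skorokhod embedding problem (SEP) asks for a stopping time at which a Brownian motion has law $\mu$. Several classical solutions are extremal: that of Az\'ema \& Yor \cite{AY} for the running maximum, and that of Root \cite{Root} for convex functions of time, see Rost \cite{Rost}. Beiglb\"ock, Cox \& Huesmann \cite{BCH} traced these examples back to one geometric fact, the monotonicity principle. It says that an optimal embedding lives on a set of paths in which nothing is gained by stopping a running path and handing its future to a stopped path at the same level.

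We know of two proofs for general Borel rewards. The one in \cite{BCH} swaps the futures of paths along a coupling, and then removes the bad pairs by a filtered Kellerer lemma, which rests on Choquet's capacitability theorem. Guo, Tan \& Touzi \cite{GTT} assume that there is no duality gap and use a dual minimizing sequence, as Villani \cite[Chapter 5]{Villani} and Zaev \cite{Zaev} do for transport problems. They show that every stopping time avoids the running paths which belong to a bad pair. Since these paths form a projection, they conclude by extending the optional cross-section theorem to analytic sets.

This note proves the theorem of \cite{GTT}. We keep their dual inequality, but we never measure or project a set of pairs. Two observations make this possible. First, once the randomization of the optimizer is frozen, the continuation of a running path is an ordinary Brownian stopping time, given by a formula. Second, conditional expectations computed by concatenation of paths are almost surely continuous in time. One null set therefore serves all times at once.

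Dual optimizers have also been used to describe optimal embeddings. Ghoussoub, Kim \& Palmer \cite[Appendix B]{GKP} recover the principle in a setting where the dual is attained. Beiglb\"ock, Nutz \& Stebegg \cite{BNS} obtain attainment for a relaxed dual problem, and deduce a complementary characterization of the optimizers. No attainment is needed here.

Section \ref{sec:MP} states the principle, and Section \ref{sec:proof} proves it.

\section{The monotonicity principle for the optimal SEP}
\label{sec:MP}

\subsection{Preliminaries}

We use the setting of \cite{GTT}. Let $\Om$ be the Polish space of continuous paths $\om:\R_+\to\R$ with $\om_0=0$, under locally uniform convergence. It carries the canonical process $B$, the canonical filtration $\F=(\Fc_t)_{t\ge0}$ and the Wiener measure $\P_0$. We write $\F^a=(\Fc^a_t)_{t\ge 0}$ for the usual augmentation of $\F$.

On $\Omb:=\Om\x\R_+$, with points $\omb=(\om,\theta)$ and canonical element $(B,T)$, let $\Fbb=(\Fcb_t)_{t\ge 0}$ be given by $\Fcb_t:=\sigma(B_s,\{T\le s\}:s\le t)$. Concatenation is defined by
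\[
(\om\otimes_t\om')_s:=\om_{s\wedge t}+\om'_{(s-t)^+},
\qquad
\omb\otimes\omb':=(\om\otimes_\theta\om',\,\theta+\theta').
\]
The reward is a Borel function $\xi:\Omb\to\R$ which is non-anticipative, that is, $\xi(\om,\theta)=\xi(\om_{\theta\wedge\cdot},\theta)$. Expectations follow the convention $\infty-\infty=-\infty$.

\subsection{The primal and dual problems}

Fix a probability $\mu$ on $\R$ with finite first moment and mean zero. Let $\Pcb(\mu)$ be the set of probabilities on $\Omb$ under which $B$ is an $\Fbb$-Brownian motion, $B_{T\wedge\cdot}$ is uniformly integrable (UI), and $B_T$ has law $\mu$. The optimal SEP is
\[
P(\mu):=\sup_{\Pb\in\Pcb(\mu)}\E^{\Pb}[\xi].
\]

A strong supermartingale on $(\Om,\P_0)$ is an optional process $S$ such that $S_\tau$ is integrable and $\E^{\P_0}[S_\tau|\Fc_\sigma]\le S_\sigma$ for all bounded stopping times $\sigma\le\tau$. (Every $\F^a$-stopping time is predictable, hence a.s.\ equal to an $\F$-stopping time \cite[IV.78]{DM}. So an $\F$-strong supermartingale is also an $\F^a$-strong supermartingale.) Let $\Dc$ be the set of pairs $(\lambda,S)$, where $\lambda:\R\to\R$ is continuous with linear growth and $S$ is an $\F$-strong supermartingale with $S_0=0$, such that for some constant $L$
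\begin{equation}\label{eq:dual}
|S_t|\le L(1+|B_t|)
\quad\mbox{and}\quad
\xi(B,t)\le\lambda(B_t)+S_t
\quad\mbox{for all }t\ge0,\ \P_0\mbox{-a.s.}
\end{equation}
With $\mu(\lambda):=\int\lambda\,d\mu$, the dual problem is
\[
D(\mu):=\inf_{(\lambda,S)\in\Dc}\mu(\lambda).
\]

\subsection{The monotonicity principle}

For $\Gab\subseteq\Omb$, the paths which are still running form the set
\[
\Gab^<:=\big\{(\om,\theta)\in\Omb:\ \om=\om'\mbox{ on }[0,\theta]\mbox{ for some }(\om',\theta')\in\Gab\mbox{ with }\theta'>\theta\big\}.
\]
The gain from moving a continuation $\omb''$ from $\omb$ to $\omb'$ is
\[
\delta(\omb,\omb';\omb''):=\xi(\omb)+\xi(\omb'\otimes\omb'')-\xi(\omb\otimes\omb'')-\xi(\omb').
\]
As $\xi$ is non-anticipative, $\delta$ depends on $\om$ only through $\om_{\theta\wedge\cdot}$, and $\delta=0$ when $\theta''=0$.

\begin{Definition}
The set $\SG$ of stop-go pairs consists of all $(\omb,\omb')\in\Omb\x\Omb$ such that $\om_\theta=\om'_{\theta'}$ and $\delta(\omb,\omb';\omb'')>0$ for every $\omb''\in\Omb$ with $\theta''>0$.
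\end{Definition}

The following is Theorem 2.4 of \cite{GTT}.

\begin{Theorem}\label{Th:MP}
Let $\xi$ be Borel and non-anticipative. Suppose that $\Pb^*\in\Pcb(\mu)$ satisfies $\E^{\Pb^*}[\xi]=P(\mu)=D(\mu)\in\R$. Then there is a Borel set $\Gab^*\subseteq\Omb$ with
\[
\Pb^*[\Gab^*]=1
\qquad\mbox{and}\qquad
\SG\cap\big(\Gab^{*<}\x\Gab^*\big)=\emptyset.
\]
\end{Theorem}

\begin{Remark}
\rmi Finiteness of the value is implicit in \cite{GTT}, whose proof uses $\mu(\lambda^n)-P(\mu)\to0$. It cannot be dropped. Let $\mu$ have infinite variance and an atom at $0$, and let $\xi(\om,\theta)=e^{-\theta}\pm\om_\theta^2$. Then every embedding has value $\pm\infty$. Also $D(\mu)=\pm\infty$: for the plus sign $\Dc$ is empty, and for the minus sign it contains $(1-x^2\wedge K,0)$ for all $K>0$. A pair with $\om_\theta=\om'_{\theta'}$ is stop-go exactly when $\theta<\theta'$. Now take a non-randomized embedding, so that $T>0$ a.s.\ by Blumenthal's law. Any set $\Gab$ of full measure contains a point $(\om,\theta)$ with $\theta>0$ and $\om_\theta=0$, and then $((\om,0),(\om,\theta))\in\SG\cap(\Gab^<\x\Gab)$.

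\noindent\rmii Sufficient conditions for the existence of $\Pb^*$ and for duality are given in \cite{BCH,GTTdual}. The version of the principle in \cite{BCH} does not assume duality. As in \cite{GTT}, we do use this assumption.
\end{Remark}

\section{Proof of the main result}
\label{sec:proof}

From now on the assumptions of Theorem \ref{Th:MP} are in force.

\subsection{The idea}

Let $\eta^n\ge0$ be the slack, at time $T$, in the constraint of the $n$-th term of a dual minimizing sequence. Suppose that a running path $\omb$ hands its optimal continuation to a stopped path $\omb'$ at the same level. By the dual inequality, the mean gain is at most
\[
\big(\mbox{conditional mean of $\eta^n$ given $\omb$}\big)\ +\ \eta^n(\omb').
\]
Each of these two terms involves only one path. If the sequence converges fast enough, $\eta:=\sum_n\eta^n$ is integrable. It then suffices to keep the paths on which $\eta$ is finite and the conditional mean of $\eta$ is finite at all times. The next two subsections give a meaning to ``at all times''.

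\subsection{Freezing the randomization}

Let $\Omh:=\Om\x(0,1)$, with points $z=(\om,u)$. Equip it with $\P:=\P_0\otimes\mathrm{Leb}$, whose expectation we write $\E$, and with the usual augmentation $\G=(\Gc_t)_{t\ge0}$ of $\Gc^0_t:=\Fc_t\otimes\Bc((0,1))$. Functions on $\Om$ are viewed as functions on $\Omh$. Then $B$ is a $\G$-Brownian motion, and continuous $\F^a$-martingales are $\G$-martingales. We first recall the usual representation of a randomized stopping time, cf.\ \cite{BC} and \cite[Section 3]{BCH}.

\begin{Lemma}\label{lem:rho}
There is a Borel map $\rho:\Omh\to[0,\infty]$, with $\{\rho<t\}\in\Gc^0_t$ for all $t\ge 0$, such that $(B,\rho)$ has law $\Pb^*$ under $\P$.
\end{Lemma}

\begin{proof}
Let $F_\om$ be the conditional distribution function of $T$ given $B=\om$ under $\Pb^*$. For $q\in\Q_+$, the increments of $B$ after $q$ are independent of $\Fcb_q$, which contains $\{T\le q\}$. So $\om\mapsto F_\om(q)$ has an $\Fc_q$-measurable version $a_q$. Put $\rho(\om,u):=\inf\{q\in\Q_+:a_q(\om)\ge u\}$. Then $\{\rho<t\}=\bigcup_{q<t}\{a_q\ge u\}\in\Gc^0_t$, and for $\P_0$-a.e.\ $\om$ the map $\rho(\om,\cdot)$ is the quantile function of $F_\om$.
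\end{proof}

In particular, $\rho$ is an a.s.\ finite $\G$-stopping time and $B_{\rho\wedge\cdot}$ is UI. We concatenate on $\Omh$ by leaving $u$ unchanged, and set
\[
z\otimes_t\om':=(\om\otimes_t\om',u),
\qquad
\Ec_tf(z):=\int_\Om f(z\otimes_t\om')\,\P_0(d\om')
\]
whenever $f$ is Borel and the integral exists. By independence of increments, $\Ec_tf$ is a version of $\E[f|\Gc_t]$ for each fixed $t$ and each integrable $f$.

\subsection{Technical results}

\begin{Lemma}\label{lem:cont}
Let $f:\Omh\to\R$ be Borel and integrable. For $\P$-a.e.\ $z$, we have $\Ec_t|f|(z)<\infty$ for all $t\ge0$, and $t\mapsto\Ec_tf(z)$ is continuous.
\end{Lemma}

\begin{proof}
For $j\ge1$, choose a bounded continuous function $g_j$ and a lower semicontinuous function $h_j:\Omh\to[0,\infty]$ with
\[
|f-g_j|\le h_j\qquad\mbox{and}\qquad\E[h_j]\le4^{-j}.
\]
To do so, take $g_j$ close to $f$ in $L^1$, write $|f-g_j|=\sum_ic_i\1_{A_i}$ with $c_i>0$ and $A_i$ Borel, and replace each $A_i$ by an open superset of nearly the same measure.

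The map $t\mapsto z\otimes_t\om'$ is continuous. Hence, for every $z$, the function $t\mapsto\Ec_tg_j(z)$ is continuous by dominated convergence, and $t\mapsto\Ec_th_j(z)$ is lower semicontinuous by Fatou's lemma. The supremum of the latter over $\R_+$ thus equals its supremum over $\Q_+$, and Doob's maximal inequality gives
\[
\P\Big[\sup_{t\ge0}\Ec_th_j>2^{-j}\Big]\le2^{-j}.
\]
By the Borel--Cantelli lemma, for a.e.\ $z$ we have $\sup_{t\ge 0}\Ec_t|f-g_j|(z)\le2^{-j}$ for all large $j$. So $\Ec_t|f|(z)$ is finite, and $t\mapsto\Ec_tf(z)$ is a uniform limit of continuous functions.
\end{proof}

For a process $X$ on $\Omh$, its shift at $(z,t)$ is the process on $\Om$ given by $X^{z,t}_s(\om'):=X_{t+s}(z\otimes_t\om')$, $s\ge0$.

\begin{Lemma}\label{lem:shift}
Let $N,A\subseteq\Omh$ be Borel with $\P[N]=0$, and let $X$ be a continuous $\G$-martingale. For $\P$-a.e.\ $z$, the following hold for all $t\ge0$.

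\noindent\rmi $\P_0[z\otimes_tB\in N]=0$.

\noindent\rmii If $z\in A$, then $\P_0[z\otimes_tB\in A]>0$.

\noindent\rmiii Under $\P_0$, $X^{z,t}$ is a continuous $\F^a$-martingale with mean $X_t(z)$. It is UI if $X$ is.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:cont}, $(\Ec_t\1_N)_{t\ge0}$ and $(\Ec_t\1_A)_{t\ge0}$ are nonnegative continuous martingales. The first has mean zero, which gives (i). The second converges a.s.\ to $\1_A$, and a nonnegative continuous martingale stays at zero once it gets there \cite[Proposition II.3.4]{RY}. This gives (ii).

For (iii), suppose first that $X$ is UI, and let $f$ be a Borel version of its limit. By Lemma \ref{lem:cont}, there is a Borel null set $N'$ outside which $X$ is continuous, $\Ec_t|f|<\infty$ and $X_t=\Ec_tf$ for all $t$. Take $z\notin N'$ for which (i) holds with $N'$, and any $t\ge0$. Then $g:=f(z\otimes_t\cdot)$ is $\P_0$-integrable with mean $X_t(z)$. For $\P_0$-a.e.\ $\om'$ we have $z\otimes_t\om'\notin N'$, so that $X^{z,t}(\om')$ is continuous and
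\[
X^{z,t}_s(\om')=\Ec_{t+s}f(z\otimes_t\om')=\int_\Om g(\om'\otimes_s\om'')\,\P_0(d\om''),\qquad s\ge0.
\]
The last integral is a version of $\E^{\P_0}[g|\Fc^a_s]$, which proves the claim. For general $X$, apply this to $X_{k\wedge\cdot}$ for each integer $k$.
\end{proof}

Finally, we replace the dual supermartingales by martingales, as in \cite[Remark 2.2]{GTT}. We use the Doob--Meyer--Mertens decomposition (\cite{Mertens}, \cite[Appendix I, Theorem 20]{DMB}) in the following form. Under the usual conditions, a strong supermartingale which is of class (D) on every bounded interval is indistinguishable from $M-A$, where $M$ is a c\`adl\`ag martingale and $A$ is a non-decreasing predictable process with $A_0=0$.

\begin{Lemma}\label{lem:M}
For $(\lambda,S)\in\Dc$, there is a continuous $\F^a$-martingale $M$ with $M_0=0$, such that a.s.\ $M_t\ge S_t$ for all $t$, and $M_{\rho\wedge\cdot}$ is UI under $\P$.
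\end{Lemma}

\begin{proof}
The bound in \eqref{eq:dual} allows us to write $S=M-A$ as above, and $M$ is continuous because $\F^a$ is a Brownian filtration. We have $\E[A_{\rho\wedge t}]=-\E[S_{\rho\wedge t}]\le L(1+\E|B_\rho|)$ for all $t$, so $A_\rho$ is integrable. Since $|M_{\rho\wedge t}|\le L(1+|B_{\rho\wedge t}|)+A_\rho$, the process $M_{\rho\wedge\cdot}$ is UI.
\end{proof}

\subsection{Proof of Theorem \ref{Th:MP}}

We prove a slightly stronger statement, in which the gain is averaged over one continuation.

\begin{Proposition}\label{prop:main}
There is a $\sigma$-compact set $\Gab^*\subseteq\Omb$ with $\Pb^*[\Gab^*]=1$ and the following property. For each $\omb\in\Gab^{*<}$ there is an a.s.\ finite $\F^a$-stopping time $\sigma$, with $B_{\sigma\wedge\cdot}$ UI and $\P_0[\sigma>0]>0$, such that
\[
\E^{\P_0}\big[\delta(\omb,\omb';(B,\sigma))\big]\le0
\qquad\mbox{for all }\omb'\in\Gab^*\mbox{ with }\om'_{\theta'}=\om_\theta.
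\]
\end{Proposition}

\begin{proof}
\rmi \emph{The set $\Gab^*$.} Choose $(\lambda^n,S^n)\in\Dc$ with $\sum_n(\mu(\lambda^n)-P(\mu))<\infty$, and let $M^n$ be given by Lemma \ref{lem:M}. The random variables
\begin{equation}\label{eq:eta}
\eta^n:=\lambda^n(B_\rho)+M^n_\rho-\xi(B,\rho)
\end{equation}
are a.s.\ nonnegative and have mean $\mu(\lambda^n)-P(\mu)$. Hence $\eta:=\sum_n\eta^n$ is integrable. Fix a Borel null set $N\subseteq\Omh$ outside which $\rho$ and $\eta$ are finite, the $\eta^n$ are Borel, and for some constants $L_n$,
\begin{equation}\label{eq:ineq}
\xi(B,t)\le\lambda^n(B_t)+M^n_t
\quad\mbox{and}\quad
M^n_t\ge-L_n(1+|B_t|)
\quad\mbox{for all }t\ge 0,\ n\ge1.
\end{equation}
Redefine $\eta^n$ and $\eta$ to be zero on $N$. By Lemmas \ref{lem:cont} and \ref{lem:shift}, there is a Borel set $G\subseteq\Omh\setminus N$ with $\P[G]=1$ such that, for all $z\in G$ and all $t\ge0$:
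\begin{itemize}
\item[(a)] $\Ec_t\eta(z)<\infty$ and $\P_0[z\otimes_tB\in N]=0$;
\item[(b)] if $\rho(z)>t$, then $\P_0[\rho(z\otimes_tB)>t]>0$;
\item[(c)] Lemma \ref{lem:shift} (iii) holds at $(z,t)$ for $B_{\rho\wedge\cdot}$, $M^n_{\rho\wedge\cdot}$ and $M^n$, $n\ge1$.
\end{itemize}
For (b), we applied Lemma \ref{lem:shift} (ii) to the sets $\{\rho>q\}$, $q\in\Q_+$. By Lusin's theorem there are compact sets $K_j\subseteq G$, with $\P[K_j]\to1$, on each of which $\rho$ is continuous. Then
\[
\Gab^*:=\bigcup_j\big\{(\om,\rho(\om,u)):(\om,u)\in K_j\big\}
\]
is $\sigma$-compact, and $\Pb^*[\Gab^*]=1$ by Lemma \ref{lem:rho}.

\vspace{1mm}
\noindent\rmii \emph{The continuation.} Let $\omb=(\om,\theta)\in\Gab^{*<}$. Changing $\om$ after time $\theta$ does not affect $\delta$, so we may assume that there is $z=(\om,u)\in G$ with $\rho(z)>\theta$. Define on $\Om$
\[
\sigma:=\rho(z\otimes_\theta B)-\theta.
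\]
The set $\{\rho<\theta\}$ belongs to $\Gc^0_\theta$ and does not contain $z$, so it contains no point $z\otimes_\theta\om''$. Thus $\sigma\ge0$. Since $\{\rho<\theta+s\}\in\Gc^0_{\theta+s}$, we have $\{\sigma<s\}\in\Fc_s$, and $\sigma$ is an $\F^a$-stopping time. It is a.s.\ finite by (a), and $\P_0[\sigma>0]>0$ by (b). The shift of $B_{\rho\wedge\cdot}$ at $(z,\theta)$ is $\om_\theta+B_{\sigma\wedge\cdot}$, so $B_{\sigma\wedge\cdot}$ is UI by (c).

\vspace{1mm}
\noindent\rmiii \emph{The martingale terms.} Let $\omb'=(\om',\theta')\in\Gab^*$ satisfy $\om'_{\theta'}=\om_\theta=:x$, and pick $z'=(\om',u')\in G$ with $\rho(z')=\theta'$. Fix $n$ and put
\[
Y_s:=M^n_{\theta+s}(\om\otimes_\theta B)-M^n_\theta(\om),
\qquad
Y'_s:=M^n_{\theta'+s}(\om'\otimes_{\theta'}B)-M^n_{\theta'}(\om').
\]
By (c) for $M^n_{\rho\wedge\cdot}$ at $(z,\theta)$, the process $Y_{\sigma\wedge\cdot}$ is a UI martingale with mean zero. By (c) for $M^n$ at $(z',\theta')$, the process $Y'$ is a continuous martingale with mean zero, so $\E^{\P_0}[Y'_{\sigma\wedge k}]=0$ for all $k$. Moreover, (a) and \eqref{eq:ineq} give $Y'_{\sigma\wedge k}\ge-C(1+|B_{\sigma\wedge k}|)$ a.s.\ for some constant $C$. This lower bound is UI in $k$, so Fatou's lemma applies. Hence $Y_\sigma$ and $Y'_\sigma$ are integrable, and
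\begin{equation}\label{eq:Y}
\E^{\P_0}[Y_\sigma]=0,\qquad\E^{\P_0}[Y'_\sigma]\le0.
\end{equation}

\noindent\rmiv \emph{The dual inequality.} The points $z$ and $z'$ lie outside $N$. By (a), so do $z\otimes_\theta B$ and $z'\otimes_{\theta'}B$, $\P_0$-a.s. Therefore \eqref{eq:eta} and \eqref{eq:ineq} yield, $\P_0$-a.s.,
\begin{align*}
\xi(\omb)&\le\lambda^n(x)+M^n_\theta(\om),\\
\xi(\omb'\otimes(B,\sigma))&\le\lambda^n(x+B_\sigma)+M^n_{\theta'}(\om')+Y'_\sigma,\\
\xi(\omb\otimes(B,\sigma))&=\lambda^n(x+B_\sigma)+M^n_\theta(\om)+Y_\sigma-\eta^n(z\otimes_\theta B),\\
\xi(\omb')&=\lambda^n(x)+M^n_{\theta'}(\om')-\eta^n(z').
\end{align*}
Subtracting the last two lines from the sum of the first two, we get
\[
\delta(\omb,\omb';(B,\sigma))\le\eta^n(z\otimes_\theta B)+\eta^n(z')+Y'_\sigma-Y_\sigma.
\]
The right-hand side is integrable by (a) and step (iii). By \eqref{eq:Y},
\[
\E^{\P_0}\big[\delta(\omb,\omb';(B,\sigma))\big]\le\Ec_\theta\eta^n(z)+\eta^n(z')
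\qquad\mbox{for every }n.
\]
These bounds are nonnegative and their sum over $n$ is $\Ec_\theta\eta(z)+\eta(z')<\infty$. So they tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:MP}]
Take $\Gab^*$ from Proposition \ref{prop:main}. Suppose that $(\omb,\omb')\in\Gab^{*<}\x\Gab^*$ is a stop-go pair, and let $\sigma$ be the stopping time attached to $\omb$. Then $\delta(\omb,\omb';(B,\sigma))$ is zero on $\{\sigma=0\}$ and strictly positive on $\{0<\sigma<\infty\}$. As $\sigma$ is a.s.\ finite and $\P_0[\sigma>0]>0$, its expectation is strictly positive. This contradicts the proposition.
\end{proof}

\begin{Remark}
\rmi The minimizing sequence and the computation in step (iv) come from \cite[Proposition 3.4]{GTT}. The idea of testing a pair against the optimizer's own continuation comes from \cite{BCH}. What differs is the choice of $\Gab^*$, which is made by conditions on single paths. This removes the auxiliary stop-go set, the regular conditional probabilities at stopping times and the extended cross-section theorem of \cite[Lemma 3.2 and Proposition 3.5]{GTT}. It also removes the second cross-section argument which \cite{GTT} needs to return to $\SG$. The filtered Kellerer lemma of \cite{BCH} is not used either.

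\vspace{1mm}
\noindent\rmii We claim no novelty for Lemma \ref{lem:cont} itself. The operators $\Ec_t$ are classical, see for instance \cite[Section 3]{BCH} and \cite[Section 6]{KNR}, and the lemma could be deduced from the uniqueness of optional projections. The direct proof above combines the Vitali--Carath\'eodory approximation with the familiar scheme of a dense class and a maximal inequality.

\vspace{1mm}
\noindent\rmiii The general theory of processes, and with it the section theorems behind the textbook proof of Mertens' decomposition, serves only to put the dual variables in martingale form (Lemma \ref{lem:M}). This step is needed because $\Dc$ allows irregular supermartingales, and it does not involve $\xi$, optimality or stop-go pairs.
\end{Remark}

\end{document}
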